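# Pointwise entangled ergodic theorems for operators with logarithmically decaying singular values

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that entangled ergodic averages of $L^2$ functions converge almost everywhere when the singular values of the intermediate operators decay like a suitable negative power of the logarithm. This covers every Schatten class, chains of any length and every entanglement. We show that the "twisted compactness" assumed in earlier work is essentially a Hilbert–Schmidt condition, and that the accompanying $L^\infty$ hypothesis is redundant on $L^2$. Logarithmic decay cannot be dispensed with: any rate slower than $1/\log i$ allows almost everywhere divergence, even for an irrational rotation.

## 1. Introduction

Let $(X,\mu)$ be a standard Borel probability space and $L^p=L^p(X,\mu)$. A *Dunford–Schwartz operator* is a contraction of both $L^1$ and $L^\infty$. Fix $a,k\ge1$ and a map $\alpha:\{0,\dots,a\}\to\{1,\dots,k\}$. For $\mathbf n\in\mathbb N^k$ write $T_j^{\mathbf n}=T_j^{n_{\alpha(j)}}$, and put
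$$
u_{\mathbf n}=T_a^{\mathbf n}A_{a-1}T_{a-1}^{\mathbf n}\cdots A_0T_0^{\mathbf n}f,
\qquad
\operatorname{Av}_N u=\frac1{N^k}\sum_{\mathbf n\in\{1,\dots,N\}^k}u_{\mathbf n}.
$$

A vector $f$ is *stable* for $T$ if $\frac1N\sum_{n\le N}|\langle T^nf,g\rangle|\to0$ for every $g$ in the dual space. For a Hilbert space contraction, the stable vectors form the orthogonal complement of the eigenvectors with unimodular eigenvalues. This is the Jacobs–de Leeuw–Glicksberg decomposition. We study two conclusions.

* **(C1)** For every $f$, the averages $\operatorname{Av}_Nu$ converge a.e.
* **(C2)** For every $f$ that is stable for $T_0$, $\operatorname{Av}_N|u|\to0$ a.e.

### Previous results

These averages were introduced by Accardi, Hashimoto and Obata [1]. Eisner and Kunszenti-Kovács [3] proved norm convergence and identified the limit when the sets $\{A_jT_j^nf:n\ge1\}$ are relatively compact. In particular, compactness of the $A_j$ suffices for norm convergence.

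The known pointwise theorems concern Dunford–Schwartz operators $T_j$ and bounded operators $A_j$ on $L^p$, under two hypotheses.

* **(A1)** For every $f\in L^p$ and $\varepsilon>0$ there is a decomposition $L^p=\mathcal U\oplus\mathcal R$ with $\dim\mathcal U<\infty$ and $\|P_{\mathcal R}A_jT_j^nf\|_\infty\le\varepsilon$ for all $n\ge1$.
* **(A2)** The operators $A_jT_j^n$ are uniformly bounded on $L^\infty$.

Under these hypotheses, with $k=1$ and $\operatorname{Fix}|T_j|=\mathbb C\mathbf 1$ for $j\ge1$, Eisner and Kunszenti-Kovács [4] proved (C2) for $1\le p<\infty$ and (C1) for $p=2$. Kunszenti-Kovács treated general $\alpha$ for ergodic transformations in [7]. The best result known to us is his theorem in [8]: (A1) and (A2) imply (C1) and (C2) for all $\alpha$, all Dunford–Schwartz operators and all $1\le p<\infty$.

### New results

Let $s_1(A)\ge s_2(A)\ge\cdots$ be the singular values of a compact operator between Hilbert spaces. Put
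$$
\kappa=\tfrac32(a+1),\qquad
\|A\|_{(\kappa)}=\sum_{i\ge1}s_i(A)\frac{\log^{\kappa-1}(i+1)}{i}.
$$
Let $\mathfrak L_\kappa$ be the ideal of compact operators with $\|A\|_{(\kappa)}<\infty$. It contains every Schatten class $S_q$ with $q<\infty$. It also contains every $A$ with $s_i(A)=O(\log^{-\gamma}i)$ for some $\gamma>\kappa$.

**Theorem A.** *Let $T_a$ be a Dunford–Schwartz operator, let $T_0,\dots,T_{a-1}$ be arbitrary contractions of $L^2$, and let $A_0,\dots,A_{a-1}$ be bounded on $L^2$. Suppose that for each $j<a$, either $A_j\in\mathfrak L_\kappa$ or the pair $(A_j,T_j)$ satisfies (A1) with $p=2$. Then (C1) and (C2) hold on $L^2$.*

For $p=2$ this contains the main theorems of [4, 7, 8], with (A2) deleted. The principal gain, however, is the class $\mathfrak L_\kappa$.

If $T_j$ comes from an invertible ergodic transformation, then (A1) forces $A_j$ to be Hilbert–Schmidt (Section 6). Theorem A applies, for example, to every Fourier multiplier on the circle whose symbol is $O(\log^{-\gamma}(2+|i|))$ with $\gamma>\kappa$. This includes Bessel potentials of arbitrarily small positive order. It also includes convolutions with singular measures having power Fourier decay, which are not integral operators at all.

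The main step is a maximal inequality.

**Theorem B.** *For $j<a$, let $T_j$ be a contraction of a Hilbert space $H_j$ and let $A_j:H_j\to H_{j+1}$ be compact, where $H_a=L^2$. Let $T_a$ be a Dunford–Schwartz operator, $f\in H_0$ and $1\le p<2$. If every $A_j$ has rank at most $D$, where $D\ge2$, then*
$$
\Big\|\sup_N\operatorname{Av}_N|u|\Big\|_p\le c\,(\log D)^{\kappa}\,\|f\|\prod_{j<a}\|A_j\|. \tag{1}
$$
*Without the rank assumption,*
$$
\Big\|\sup_N\operatorname{Av}_N|u|\Big\|_p\le c\,\|f\|\prod_{j<a}\|A_j\|_{(\kappa)}. \tag{2}
$$
*The constant $c$ depends only on $a,k,p$.*

In contrast with norm convergence, compactness is not enough, and the logarithmic scale is the right one.

**Theorem C.** *Let $T$ be the Koopman operator of an irrational rotation of the circle. Let $(\sigma_i)$ be a positive nonincreasing sequence with $\sup_i\sigma_i\log i=\infty$. There is a compact operator $A$ on $L^2$ with $s_i(A)\le\sigma_i$ for all $i$ such that, for a residual set of $f\in L^2$,*
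$$
\sup_N\Big|\frac1N\sum_{n=1}^NT^nAT^nf\Big|=\infty\quad\text{a.e.}
$$

Adding rank-one operators on the right gives the same failure for every $a$. So the critical exponent for the condition $s_i(A_j)=O(\log^{-\gamma}i)$ lies between $1$ and $\frac32(a+1)$. We do not determine it. Nor do we extend the results of [8] for $p\ne2$, polynomial iterates or continuous time.

### Method and credit

Calderón transference turns (1) into a martingale inequality for products of matrices that depend alternately on two variables. Such a product can be viewed as a quantum communication protocol with $a+1$ messages, and we borrow the following ideas from that subject.

* Lemma 1(b) is a regularized form of the average encoding and local transition lemmas of Klauck, Nayak, Ta-Shma and Zuckerman [6], which rest on Uhlmann's theorem.
* Step 1 of Proposition 2 is the cut-and-paste argument of Jain, Radhakrishnan and Sen [5]; see also Nayak and Touchette [9].
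* Inputs that share an initial segment also occur in round elimination [10].

We combine these with a Lipschitz estimate for the square root of the entropy gap. This estimate lets us add up information over all scales and then apply the Rademacher–Menshov argument. The versions of these tools that we need are proved below.

Throughout, $c$ denotes constants that may change from line to line. For matrices, $\|\cdot\|_2$ is the Hilbert–Schmidt norm.

## 2. A regularized entropy

Fix $0<\delta\le1$, and put $\ell=\log(1+1/\delta)$ and $\Lambda=\ell+2$. Define a convex function $\phi$ on $[0,\infty)$ by
$$
\phi(0)=0,\qquad \phi'(s)=\min\Big\{0,\ \log\frac{s+\delta}{1+\delta}\Big\}.
$$
For a rectangular matrix $\xi$ put $F(\xi)=\operatorname{tr}\phi(\xi^*\xi)$. Since $-\ell\le\phi'\le0$,
$$
-\ell\le F(\xi)\le0\qquad\text{if }\|\xi\|_2\le1. \tag{3}
$$

Fix finitely many positive weights $p_i$ with sum $1$. For a family $\boldsymbol\xi=(\xi_i)$ of matrices of equal size, put
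$$
\|\boldsymbol\xi\|^2=\sum_ip_i\|\xi_i\|_2^2,\qquad
\chi(\boldsymbol\xi)=\sum_ip_iF(\xi_i)-\operatorname{tr}\phi\Big(\sum_ip_i\xi_i^*\xi_i\Big).
$$
Recall that $H\mapsto\operatorname{tr}g(H)$ is convex on Hermitian matrices whenever $g$ is convex. In particular $\chi\ge0$. Also, $\chi$ is unchanged if all $\xi_i$ are multiplied on the right by the same unitary.

**Lemma 1.**

*(a) For all families, $\sqrt{\chi(\boldsymbol\xi)}\le\sqrt{\chi(\boldsymbol\eta)}+\sqrt\Lambda\,\|\boldsymbol\xi-\boldsymbol\eta\|$.*

*(b) Let $\zeta$ have the same size as the $\xi_i$, with $\zeta^*\zeta=\sum_ip_i\xi_i^*\xi_i$. Suppose that $\zeta$ and all $\xi_i$ have rank at most $\rho$ and Hilbert–Schmidt norm at most $1$. Then*
$$
\Big(\sum_ip_i\min_{W\text{ unitary}}\|\xi_i-W\zeta\|_2^2\Big)^{1/2}\le\sqrt{\chi(\boldsymbol\xi)}+2\sqrt{\delta\rho}.
$$

*Proof.* (a) The function $g(s)=\phi(s^2)$ is $C^1$ on $\mathbb R$. Away from $\pm1$,
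$$
g''(s)=2\phi'(s^2)+4s^2\phi''(s^2)\in[-2\ell,4].
$$
Moreover,
$$
F(\xi)=\tfrac12\operatorname{tr}g\begin{pmatrix}0&\xi\\ \xi^*&0\end{pmatrix}.
$$
Hence $F-2\|\cdot\|_2^2$ is concave and $F+\ell\|\cdot\|_2^2$ is convex. The subtracted term in $\chi$ is $F$ of the matrix obtained by stacking the blocks $\sqrt{p_i}\,\xi_i$. It follows that $\chi-\Lambda\|\cdot\|^2$ is concave.

We now argue as in Glaeser's inequality. By concavity there is $\mathbf v$ such that, for all $\mathbf z$,
$$
0\le\chi(\boldsymbol\eta+\mathbf z)\le\chi(\boldsymbol\eta)+\operatorname{Re}\langle\mathbf v,\mathbf z\rangle+\Lambda\|\mathbf z\|^2.
$$
Taking $\mathbf z=-\mathbf v/(2\Lambda)$ gives $\|\mathbf v\|^2\le4\Lambda\chi(\boldsymbol\eta)$. So for every $\mathbf z$ the right side is at most $(\sqrt{\chi(\boldsymbol\eta)}+\sqrt\Lambda\|\mathbf z\|)^2$.

(b) Put $\sigma_i=\xi_i^*\xi_i$, $\sigma=\zeta^*\zeta$ and $\vartheta(s)=\sqrt{s+\delta}-\sqrt\delta$. For $s,t\in[0,1]$, the inequality $\log x\le x-1$ with $x=\sqrt{(t+\delta)/(s+\delta)}$ gives
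$$
\phi(s)-\phi(t)-\phi'(t)(s-t)=(s+\delta)\log\frac{s+\delta}{t+\delta}-(s-t)\ge(\vartheta(s)-\vartheta(t))^2.
$$
Apply this to each pair of eigenvalues of $\sigma_i$ and $\sigma$. Multiply by the squared modulus of the inner product of the corresponding orthonormal eigenvectors, and sum. This yields Klein's inequality
$$
\operatorname{tr}\big[\phi(\sigma_i)-\phi(\sigma)-\phi'(\sigma)(\sigma_i-\sigma)\big]\ge\|\vartheta(\sigma_i)-\vartheta(\sigma)\|_2^2.
$$
Averaging in $i$ removes the linear term, so $\sum_ip_i\|\vartheta(\sigma_i)-\vartheta(\sigma)\|_2^2\le\chi(\boldsymbol\xi)$.

The function $\sqrt s-\vartheta(s)$ takes values in $[0,\sqrt\delta]$ and vanishes at $0$. Thus $\|\sigma^{1/2}-\vartheta(\sigma)\|_2\le\sqrt{\delta\rho}$, and likewise for $\sigma_i$.

Finally, by polar decomposition,
$$
\max_W\operatorname{Re}\operatorname{tr}(\xi_i^*W\zeta)=\|\zeta\xi_i^*\|_{S_1}=\|\sigma^{1/2}\sigma_i^{1/2}\|_{S_1}\ge\operatorname{tr}(\sigma^{1/2}\sigma_i^{1/2}).
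$$
Hence $\min_W\|\xi_i-W\zeta\|_2\le\|\sigma_i^{1/2}-\sigma^{1/2}\|_2$. The triangle inequality completes the proof. ∎

## 3. A martingale inequality for alternating products

Let $(\Omega,\mathbb P)$ be a finite probability space without null points, with a filtration $\mathcal F_0\subset\dots\subset\mathcal F_J$. Let $Q_j=Q_j(\omega)$ be the atom of $\mathcal F_j$ containing $\omega$. Given a unit vector $e$ and operators $C_1(\omega),\dots,C_r(\omega)$, define the *alternating products*
$$
\psi_0=e,\qquad \psi_t(\omega,\omega')=C_t(\omega)\,\psi_{t-1}(\omega',\omega).
$$
For any $\psi:\Omega^2\to L^2(Y,\nu)$ put
$$
m_j(\omega,y)=\Big(\sum_{\omega'}\mathbb P(\omega'\mid Q_j(\omega))\,|\psi(\omega',\omega)(y)|^2\Big)^{1/2},
\qquad
\mathcal N(\psi)=\Big\|\max_{j\le J}m_j\Big\|_{L^2(\Omega\times Y)}.
$$
Then $\mathcal N$ is a seminorm.

In Propositions 2 and 3, the $C_t(\omega)$ are contractions of $\mathbb C^d$ with $d\ge2$, the vector $e$ is the first basis vector, and $Y=\{1,\dots,d\}$ carries counting measure. Expanding the matrix product gives
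$$
\psi_t(\omega,\omega')(y)=\sum_{\pi\in\{1,\dots,d\}^t}z_\pi(\omega)\,z'_\pi(\omega',y),\qquad |z_\pi|,\,|z'_\pi|\le1. \tag{4}
$$

**Proposition 2.** *If $J=2^n$ with $n\ge1$, then $\mathcal N(\psi_r)\le c_r\,n^r\log^{r/2}(dJ)$.*

*Proof.* We use Section 2 with $\delta=(d^rJ)^{-1}$, so that $\Lambda\le c_r\log(dJ)$. For nonempty $R,S\subset\Omega$ define
$$
\Psi_t(R,S)=\sum_{\omega\in R,\ \omega'\in S}\sqrt{\mathbb P(\omega\mid R)\,\mathbb P(\omega'\mid S)}\;e_\omega\otimes\psi_t(\omega,\omega')\otimes e_{\omega'}
$$
in $\ell^2(\Omega)\otimes\mathbb C^d\otimes\ell^2(\Omega)$, where $(e_\omega)$ is the standard orthonormal basis. We view such a tensor as a matrix with rows indexed by $\omega$ and columns by $(y,\omega')$. Then $\|\Psi_t(R,S)\|_2\le1$, and its rank is at most $d^r$ by (4).

Suppose $R$ is partitioned into sets $R'$. The part of $\Psi_t(R,S)$ with rows in $R'$ is $\sqrt{\mathbb P(R'\mid R)}\,\Psi_t(R',S)$. Hence
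$$
\Psi_t(R,S)^*\Psi_t(R,S)=\sum_{R'}\mathbb P(R'\mid R)\,\Psi_t(R',S)^*\Psi_t(R',S). \tag{5}
$$

For a unitary $W$ on $\ell^2(\Omega)$, put $W^{\mathsf L}=W\otimes I\otimes I$ and $W^{\mathsf R}=I\otimes I\otimes W$. On matrices, $W^{\mathsf L}$ is left multiplication by $W$, and $W^{\mathsf R}$ is right multiplication by a unitary. The contraction
$$
\mathbf C_t(e_{\omega'}\otimes v\otimes e_\omega)=e_\omega\otimes C_t(\omega)v\otimes e_{\omega'}
$$
satisfies
$$
\mathbf C_t\Psi_{t-1}(S,R)=\Psi_t(R,S),\qquad \mathbf C_tW^{\mathsf L}=W^{\mathsf R}\mathbf C_t.
$$

*Step 1: cut and paste.* For $R\subset Q$, choose a unitary $W_t=W_t(R,Q)$ minimizing
$$
h_t(R,Q)=\|\Psi_t(R,Q)-W_t^{\mathsf L}\Psi_t(Q,Q)\|_2,
$$
and put
$$
g_t(R,Q)=\|\Psi_t(R,R)-W_t^{\mathsf L}\Psi_t(Q,R)\|_2.
$$
Each $\Psi_0(R,S)$ is an elementary tensor of unit vectors, so $h_0=g_0=0$. Applying $\mathbf C_t$ to the differences that define $g_{t-1}$ and $h_{t-1}$ gives
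$$
\|\Psi_t(R,R)-W_{t-1}^{\mathsf R}\Psi_t(R,Q)\|_2\le g_{t-1},\qquad
\|\Psi_t(Q,R)-W_{t-1}^{\mathsf R}\Psi_t(Q,Q)\|_2\le h_{t-1}. \tag{6}
$$
The unitaries $W_{t-1}^{\mathsf R}$ and $W_t^{\mathsf L}$ commute. So the successive distances between
$$
\Psi_t(R,R),\quad W_{t-1}^{\mathsf R}\Psi_t(R,Q),\quad W_{t-1}^{\mathsf R}W_t^{\mathsf L}\Psi_t(Q,Q),\quad W_t^{\mathsf L}\Psi_t(Q,R)
$$
are at most $g_{t-1}$, $h_t$ and $h_{t-1}$. By induction,
$$
g_t\le2(h_1+\dots+h_t). \tag{7}
$$

*Step 2: entropy controls distance.* For $i\le j$ put
$$
I_t(i,j)=\mathbb E\big[F(\Psi_t(Q_j,Q_i))-F(\Psi_t(Q_i,Q_i))\big],\qquad
G_t(i,j)=\mathbb E\,g_t(Q_j,Q_i)^2.
$$
Fix an atom $Q$ of $\mathcal F_i$. Consider the family $\Psi_t(R,Q)$, indexed by the atoms $R\subset Q$ of $\mathcal F_j$, with weights $\mathbb P(R\mid Q)$. By (5), $I_t(i,j)$ is the average over $Q$ of $\chi$ of this family. In particular $I_t(i,j)\ge0$.

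Apply Lemma 1(b) with $\zeta=\Psi_t(Q,Q)$ and $\rho=d^r$. Together with (7) and Minkowski's inequality, this gives
$$
\sqrt{G_t(i,j)}\le2\sum_{v=1}^t\Big(\sqrt{I_v(i,j)}+2J^{-1/2}\Big). \tag{8}
$$

*Step 3: splitting an interval.* Let $i\le j\le l$. Fix an atom $R$ of $\mathcal F_j$, and let $Q\supset R$ be the corresponding atom of $\mathcal F_i$. For the atoms $S\subset R$ of $\mathcal F_l$, with weights $\mathbb P(S\mid R)$, put
$$
\xi_S=\Psi_t(S,R),\qquad \eta_S=W_{t-1}(R,Q)^{\mathsf R}\,\Psi_t(S,Q).
$$
By (5), the average of $\chi(\boldsymbol\xi)$ over $R$ is $I_t(j,l)$. By (5) and unitary invariance, the average of $\chi(\boldsymbol\eta)$ is
$$
\mathbb E\big[F(\Psi_t(Q_l,Q_i))-F(\Psi_t(Q_j,Q_i))\big]=I_t(i,l)-I_t(i,j).
$$
Splitting the rows in the first inequality of (6) according to $S$ gives $\|\boldsymbol\xi-\boldsymbol\eta\|\le g_{t-1}(R,Q)$. Lemma 1(a) and Minkowski's inequality now give the key estimate
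$$
\sqrt{I_t(j,l)}\le\sqrt{I_t(i,l)-I_t(i,j)}+\sqrt{\Lambda\,G_{t-1}(i,j)}. \tag{9}
$$

*Step 4: summing over scales.* For $0\le s\le n$, let $\mathcal D_s$ be the division of $[0,J]$ into $2^s$ equal intervals. Put
$$
\mathcal I_t(s)=\Big(\sum_{[i,j]\in\mathcal D_s}I_t(i,j)\Big)^{1/2},\qquad
\mathcal G_t=\max_s\Big(\sum_{[i,j]\in\mathcal D_s}G_t(i,j)\Big)^{1/2}.
$$
Let $[i,l]\in\mathcal D_s$ have midpoint $j$. By (9), the pair $(\sqrt{I_t(i,j)},\sqrt{I_t(j,l)})$ is bounded coordinatewise by a vector of length $\sqrt{I_t(i,l)}$ plus the vector $(0,\sqrt{\Lambda G_{t-1}(i,j)})$. Taking $\ell^2$ norms over $\mathcal D_s$ gives
$$
\mathcal I_t(s+1)\le\mathcal I_t(s)+\sqrt\Lambda\,\mathcal G_{t-1}.
$$
By (3), $\mathcal I_t(0)\le\sqrt\Lambda$. Hence $\mathcal I_t(s)\le\sqrt\Lambda(1+n\mathcal G_{t-1})$ for all $s$. Since $\mathcal D_s$ has at most $J$ intervals, (8) gives
$$
\mathcal G_t\le2\sum_{v=1}^t\big(\sqrt\Lambda(1+n\mathcal G_{v-1})+2\big).
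$$
As $\mathcal G_0=0$, induction yields $\mathcal G_r\le c_r\Lambda^{r/2}n^{r-1}$.

*Step 5: the maximum.* Let $m_j$ be the functions associated with $\psi_r$. Take $i\le j$, atoms $R\subset Q$ of $\mathcal F_j$ and $\mathcal F_i$ respectively, and $\omega\in R$. Column $(y,\omega)$ of $\Psi_r(R,R)$ has length $\sqrt{\mathbb P(\omega\mid R)}\,m_j(\omega,y)$. The same column of $W_r^{\mathsf L}\Psi_r(Q,R)$ has length $\sqrt{\mathbb P(\omega\mid R)}\,m_i(\omega,y)$. The reverse triangle inequality in each column gives
$$
\|m_j-m_i\|_{L^2(\Omega\times Y)}^2\le G_r(i,j).
$$
Every interval $[0,j]$ is a union of nonoverlapping dyadic intervals, at most one from each $\mathcal D_s$. Therefore
$$
\max_jm_j\le m_0+\sum_{s=0}^n\Big(\sum_{[i,j]\in\mathcal D_s}|m_j-m_i|^2\Big)^{1/2}.
$$
Since $m_0$ has $L^2$ norm at most $1$, we obtain $\mathcal N(\psi_r)\le1+(n+1)\mathcal G_r$. ∎

Stopping times remove the dependence on the length of the filtration.

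**Proposition 3.** *For every $J$, $\mathcal N(\psi_r)\le c_r\log^{3r/2}d$.*

*Proof.* Use (4) with $t=r$. Put $Z=(z_\pi\overline{z_{\pi'}})_{\pi,\pi'}$, a function on $\Omega$ with values in $\mathbb C^{d^{2r}}$, and let $Z_j=\mathbb E[Z\mid\mathcal F_j]$. Then $\|Z\|\le d^r$, and
$$
m_j(\omega,y)^2=\langle Z_j(\omega),Z'(\omega,y)\rangle
$$
for vectors $Z'(\omega,y)$ that do not depend on $j$ and have norm at most $d^r$.

Let $\varepsilon=d^{-r-1}$ and $\tau_0=0$. Let $\tau_{i+1}$ be the first $j>\tau_i$ with $\|Z_j-Z_{\tau_i}\|>\varepsilon$, or $J$ if there is none. Then $m_j^2\le m_{\tau_i}^2+1/d$ for $\tau_i\le j<\tau_{i+1}$.

Choose a power of two $M$ with $d^{4r+3}\le M<2d^{4r+3}$. Orthogonality of martingale increments gives
$$
M\varepsilon^2\,\mathbb P(\tau_M<J)\le\sum_{i<M}\mathbb E\|Z_{\tau_{i+1}}-Z_{\tau_i}\|^2\le d^{2r}.
$$
So $\mathbb P(\tau_M<J)\le1/d$. Since $m_j\le1$ and $Y$ has $d$ points,
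$$
\mathcal N(\psi_r)^2\le\Big\|\max_{i\le M}m_{\tau_i}\Big\|_{L^2(\Omega\times Y)}^2+2.
$$
Now apply Proposition 2 to the filtration $(\mathcal F_{\tau_i})_{i\le M}$, whose atoms are the sets $Q_{\tau_i(\omega)}(\omega)$. ∎

Random compression replaces the dimension by the rank.

**Proposition 4.** *Let $E_0=\mathbb C$ and $e=1$. Let $E_1,\dots,E_{r-1}$ be Hilbert spaces, and let $E_r=L^2(Y,\nu)$ for a probability space $(Y,\nu)$. Let $C_t(\omega):E_{t-1}\to E_t$ be contractions of rank at most $D$, where $D\ge2$ is an integer. Suppose that $\|C_r(\omega)v\|_\infty\le\sqrt D\,\|v\|$ for all $\omega$ and $v$. Then $\mathcal N(\psi_r)\le c_r\log^{3r/2}D$.*

*Proof.* For $t\ge1$, replace $E_t$ by the span of the ranges of the $C_t(\omega)$, which is finite-dimensional. Choose representatives of the elements of $E_r$ linearly.

Define random linear functionals $\gamma_t$ on $E_t$ as follows. For $1\le t<r$, let $\gamma_t(v)=\sum_i\pm v_i$, with independent random signs and orthonormal coordinates $v_i$. Let $\gamma_r(v)=v(y)$, where $y$ has law $\nu$. Write $\mathbf E$ and $\mathbf P$ for expectation and probability over these choices. In both cases $\mathbf E|\gamma_t(v)|^2=\|v\|^2$.

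Put $d=D^4$. Using independent copies throughout, define
$$
\Gamma_t=d^{-1/2}(\gamma_t^{(1)},\dots,\gamma_t^{(d)}):E_t\to\mathbb C^d.
$$
Then $\mathbf E\,\Gamma_t^*\Gamma_t=I$. Let $\Gamma_0:\mathbb C\to\mathbb C^d$ send $1$ to the first basis vector. The alternating product of the matrices $\widetilde C_t=\Gamma_tC_t\Gamma_{t-1}^*$ is
$$
\widetilde\psi=\Gamma_rC_r(\Gamma_{r-1}^*\Gamma_{r-1})C_{r-1}\cdots(\Gamma_1^*\Gamma_1)C_1e.
$$
Its expectation conditional on $\Gamma_r$ is $\Gamma_r\psi_r$. By the definition of $\Gamma_r$ and Jensen's inequality,
$$
\mathcal N(\psi_r)^2=\mathbf E\,\mathcal N(\Gamma_r\psi_r)^2\le\mathbf E\,\mathcal N(\widetilde\psi)^2. \tag{10}
$$

We next bound the norms of the $\widetilde C_t(\omega)$. Let $C$ be either $C_t(\omega)$ or, when $t<r$, an orthogonal projection on $E_t$ of rank at most $D$. For every $2\le q<\infty$,
$$
(\mathbf E\|\gamma_tC\|^{q})^{1/q}\le c_q\sqrt D.
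$$
This follows from the Khintchine–Kahane inequality when $t<r$, and from the hypothesis when $t=r$.

The operator $(\Gamma_tC)^*(\Gamma_tC)-C^*C$ is the mean of $d$ independent centered copies of $(\gamma_tC)^*(\gamma_tC)$. The Marcinkiewicz–Zygmund inequality in the Hilbert–Schmidt space gives
$$
\big(\mathbf E\|(\Gamma_tC)^*(\Gamma_tC)-C^*C\|_2^q\big)^{1/q}\le c_qDd^{-1/2}=c_qd^{-1/4}.
$$
Thus each moment of $\|\Gamma_tC\|$ is bounded independently of $D$. Taking $q=16$ gives $\mathbf P(\|\Gamma_tC\|^2>2)\le cd^{-4}$.

We have $\|\widetilde C_t(\omega)\|\le\|\Gamma_tC_t(\omega)\|\,\|\Gamma_{t-1}P\|$, where $P$ projects onto $(\ker C_t(\omega))^\perp$. Put
$$
w(\omega)=\max_t\|\widetilde C_t(\omega)\|,\qquad b=w^{2r}\mathbf 1_{\{w>2\}}.
$$
The Cauchy–Schwarz inequality gives $\mathbf E\,b(\omega)^2\le c_rd^{-2}$ for every $\omega$.

Let $\psi'$ be the alternating product of the matrices $\mathbf 1_{\{w\le2\}}\widetilde C_t$. Then
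$$
|\widetilde\psi(\omega',\omega)(y)|^2\le|\psi'(\omega',\omega)(y)|^2+b(\omega)+b(\omega').
$$
By Proposition 3, after rescaling, and Doob's inequality,
$$
\mathcal N(\widetilde\psi)^2\le c_r\log^{3r}d+3d\,\|b\|_{L^2(\Omega)}.
$$
The last term has expectation at most $c_r$, so (10) completes the proof. ∎

## 4. Proof of Theorem B

We may assume $1<p<2$. For (1), we normalize so that $\|f\|\le1$ and $\|A_j\|\le1$.

**Dilations.** The linear modulus $S$ of $T_a$ is a positive Dunford–Schwartz operator with $|T_a^ng|\le S^n|g|$. Put
$$
Mg=Sg+(1-S\mathbf 1)\,\frac{\int(1-S^*\mathbf 1)g\,d\mu}{\int(1-S\mathbf 1)\,d\mu},
$$
omitting the second term if its denominator vanishes. Then $M\ge S$, $M\mathbf 1=\mathbf 1$, and $M$ preserves integrals. In particular
$$
|T_a^ng|\le M^n|g|,\qquad |T_a^ng|^2\le M^n|g|^2. \tag{11}
$$

Let $(Y,\nu)$ be the path space of the two-sided stationary Markov chain with transition operator $M$. Let $U_a$ be the Koopman operator of the shift, and let $V_a:L^2(X)\to L^2(Y)$ be the embedding through the zeroth coordinate. Then $M^n=V_a^*U_a^nV_a$, and $V_a^*$ is a positive contraction on $L^p$.

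For $j<a$, the Sz.-Nagy dilation theorem gives $T_j^n=V_j^*U_j^nV_j$ for $n\ge0$, with $U_j$ unitary and $V_j$ isometric.

Replace $T_j$ by $U_j$, $A_j$ by $V_{j+1}A_jV_j^*$, and $f$ by $V_0f$. Ranks and norms are unchanged. By (11), the old maximal function is bounded by $V_a^*$ applied to the new one. So it suffices to treat the new system, in which $u_{\mathbf n}$ is defined for all $\mathbf n\in\mathbb Z^k$.

**Truncation.** The singular value decomposition gives a function $h$ with $\int h^2\le D$ and $|A_{a-1}v|\le h\|v\|$ for all $v$. Put $K=D^{1/(2-p)}$ and split
$$
A_{a-1}=\mathbf 1_{\{h>K\}}A_{a-1}+\mathbf 1_{\{h\le K\}}A_{a-1}.
$$
By the maximal ergodic theorem, the first part contributes at most
$$
c_p\|h\mathbf 1_{\{h>K\}}\|_p\le c_p(DK^{p-2})^{1/p}=c_p.
$$
For the second part, replace $D$ by $\lceil K^2\rceil$. This changes $\log D$ by a factor bounded in terms of $p$. We may therefore assume that $\|A_{a-1}v\|_\infty\le\sqrt D\|v\|$.

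**Transference.** Let $\Omega=\{0,\dots,2^J-1\}^k$ with uniform measure. Let $Q_j(\mathbf l)$ be the dyadic cube of side $2^{J-j}$ containing $\mathbf l$. For every $b:\mathbb Z^k\to[0,\infty)$,
$$
\max_{N\le2^{J-1}}\operatorname{Av}_Nb\le8^k\,\mathbb E_{\mathbf l}\max_j\frac1{|Q_j(\mathbf l)|}\sum_{\mathbf m\in Q_j(\mathbf l)}b_{\mathbf m-\mathbf l}. \tag{12}
$$
To see this, given $N$, choose $j$ with $2N\le2^{J-j}<4N$. For a proportion at least $2^{-k}$ of the points $\mathbf l$, we have $\mathbf l+\{1,\dots,N\}^k\subset Q_j(\mathbf l)$. For these points, the average over $Q_j(\mathbf l)$ is at least $4^{-k}\operatorname{Av}_Nb$.

Put $r=a+1$ and $\epsilon_t=(-1)^{r-t}$. Regarding a vector as an operator on $\mathbb C$, define
$$
C_1(\mathbf l)=U_0^{\epsilon_1\mathbf l}f,\qquad
C_t(\mathbf l)=U_{t-1}^{\epsilon_t\mathbf l}A_{t-2}U_{t-2}^{\epsilon_t\mathbf l}\quad(2\le t\le r).
$$
These operators satisfy the hypotheses of Proposition 4. Adjacent powers of $U_j$ combine to $U_j^{\mathbf m-\mathbf l}$, so
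$$
\psi_r(\mathbf m,\mathbf l)=U_a^{\mathbf m}A_{a-1}U_{a-1}^{\mathbf m-\mathbf l}\cdots A_0U_0^{\mathbf m-\mathbf l}f=U_a^{\mathbf l}u_{\mathbf m-\mathbf l}.
$$

Apply (12) to $b_{\mathbf n}=|u_{\mathbf n}(y)|^2$ and integrate in $y$. For each fixed $\mathbf l$, the factor $U_a^{\mathbf l}$ is a measure-preserving change of variable. Hence
$$
\int\max_{N\le2^{J-1}}\operatorname{Av}_N|u|^2\,d\nu\le8^k\mathcal N(\psi_r)^2\le c\log^{2\kappa}D.
$$
Let $J\to\infty$ and use $(\operatorname{Av}_N|u|)^2\le\operatorname{Av}_N|u|^2$. This proves (1).

**Summation.** Split the singular value expansion of an operator $A\in\mathfrak L_\kappa$ as $\sum_{m\ge0}A^{(m)}$, using the index blocks $B_0=\{1,2\}$ and $B_m=(2^{2^{m-1}},2^{2^m}]$. Then $A^{(m)}$ has rank at most $2^{2^m}$. For $m\ge1$, we have $\|A^{(m)}\|\le s_i(A)$ for all $i\in B_{m-1}$, and
$$
\sum_{i\in B_{m-1}}\frac{\log^{\kappa-1}(i+1)}i\ge c^{-1}2^{m\kappa}.
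$$
Thus $\sum_m2^{m\kappa}\|A^{(m)}\|\le c\|A\|_{(\kappa)}$.

Expand every $A_j$ in this way. By (1), the term with indices $m_0,\dots,m_{a-1}$ contributes at most $c\|f\|\prod_j2^{m_j\kappa}\|A_j^{(m_j)}\|$. Summing proves (2). ∎

## 5. Convergence for operators in $\mathfrak L_\kappa$

A *character* is a function $\theta(\mathbf n)=\lambda_1^{n_1}\cdots\lambda_k^{n_k}$ with $|\lambda_i|=1$.

**Proposition 5.** *In the setting of Theorem B, suppose that all $A_j$ belong to $\mathfrak L_\kappa$. Then $\operatorname{Av}_N(\theta u)$ converges a.e. for every character $\theta$, and (C2) holds.*

*Proof.* Truncating the singular value expansion approximates $A_j$ in $\|\cdot\|_{(\kappa)}$, by dominated convergence. By telescoping and (2), the maximal function of the resulting error tends to $0$ in $L^1$. It therefore suffices to treat operators of finite rank.

By linearity we may take $A_j=\langle\cdot,v_j\rangle f_{j+1}$. With $f_0=f$,
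$$
\theta(\mathbf n)u_{\mathbf n}=\beta(\mathbf n)\,T_a^{\mathbf n}f_a,\qquad
\beta(\mathbf n)=\theta(\mathbf n)\prod_{j<a}\langle T_j^{\mathbf n}f_j,v_j\rangle.
$$
Apply the Jacobs–de Leeuw–Glicksberg decomposition to each $f_j$ with $j<a$. This gives $\beta=\beta'+\beta''$, where $\beta'$ is a uniform limit of linear combinations of characters and $\operatorname{Av}_N|\beta''|^2\to0$. If $f$ is stable, then $\beta'=0$.

By (11) and the Dunford–Schwartz pointwise ergodic theorem,
$$
\sup_N\operatorname{Av}_N|T_a^{\mathbf n}f_a|^2<\infty\quad\text{a.e.}
$$
The Cauchy–Schwarz inequality then gives $\operatorname{Av}_N|\beta''T_a^{\mathbf n}f_a|\to0$ a.e., which proves (C2).

The same bound reduces the term with $\beta'$ to the case of a single character. In that case the average is a product of convergent scalar Cesàro means and $\frac1N\sum_{n\le N}(\lambda T_a)^nf_a$, with $|\lambda|=1$. The latter converges a.e., because $\lambda T_a$ is a Dunford–Schwartz operator. ∎

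## 6. Twisted compactness and the proof of Theorem A

For a contraction $T$ of $L^2$ and $|\lambda|=1$, let $P_\lambda$ be the orthogonal projection onto $\ker(T-\lambda)$. These projections commute with $T$ and are mutually orthogonal.

**Proposition 6.** *Suppose that $A$ is bounded on $L^2$, that $T$ is a contraction of $L^2$, and that $(A,T)$ satisfies (A1). Then there are a finite subset $\Sigma$ of the unit circle and a polynomial $q$ without zeros on the circle such that*
$$
K_0=A\Big(I-\sum_{\lambda\in\Sigma}P_\lambda\Big)q(T)
$$
*is Hilbert–Schmidt. Moreover, let $T^n=V^*U^nV$ be a unitary dilation. Then there are a Hilbert–Schmidt operator $K$ and a number $0<\varrho<1$ such that*
$$
AT^n=KU^nV+\sum_{\lambda\in\Sigma}\lambda^nAP_\lambda+R_n,\qquad\|R_n\|=O(\varrho^n). \tag{13}
$$

If $T$ comes from an invertible ergodic transformation, then $q(T)$ is invertible and each $P_\lambda$ has rank at most one. So $A$ itself is Hilbert–Schmidt, as claimed in the introduction.

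*Proof.* For a finite-dimensional subspace $\mathcal U\subset L^2$, let $\mathcal Y_{\mathcal U}=L^\infty+\mathcal U$, with norm
$$
\|g\|=\inf\{\|g_1\|_\infty+\|g_2\|_2:\ g=g_1+g_2,\ g_2\in\mathcal U\}.
$$
This Banach space embeds continuously in $L^2$, and it is the direct sum of $L^\infty$ and a finite-dimensional space. Consequently:

* its unit ball is dominated by a single function in $L^2$;
* it contains every $L^2$ limit of one of its bounded sequences;
* if $\mathcal U\subset\mathcal U'$, the two norms are equivalent on $\mathcal Y_{\mathcal U}$.

By (A1), the operator $A$ has the following property.

> $(*)$ For every $f$, the orbit $\{AT^nf:n\ge0\}$ is bounded in some $\mathcal Y_{\mathcal U}$.

This property passes to $AB$ whenever $B$ is bounded and commutes with $T$.

*Finding a polynomial.* We use Baire's theorem and a standard argument on locally linearly dependent operators (compare [2]). Let $\mathcal P_m$ be the space of polynomials of degree less than $m$, with any norm. The sets
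$$
\{f:\ \|Aq(T)f\|_\infty\le m\text{ for some }q\in\mathcal P_m\text{ of norm }1\},\qquad m\ge1,
$$
are closed in $L^2$. Taking the norm to be the Euclidean norm of the coefficients, we see from $(*)$ that they cover $L^2$. So one of them contains an open ball $O$.

For this $m$, define linear maps $\Phi_f:\mathcal P_m\to L^2/L^\infty$ by $\Phi_fq=Aq(T)f+L^\infty$, where the quotient is algebraic. Choose $f_0\in O$ such that $\Phi_{f_0}$ has maximal rank among the $\Phi_f$ with $f\in O$. Choose a nonzero $q\in\ker\Phi_{f_0}$.

We claim that $\Phi_fq\in\operatorname{ran}\Phi_{f_0}$ for every $f\in L^2$. Suppose not, and choose $q_1,\dots,q_s$ whose images under $\Phi_{f_0}$ form a basis of its range. For small $t\ne0$, the vectors
$$
\Phi_{f_0+tf}\,q_1,\ \dots,\ \Phi_{f_0+tf}\,q_s,\qquad t^{-1}\Phi_{f_0+tf}\,q=\Phi_fq
$$
are linearly independent, contradicting maximality. This proves the claim. Hence $Aq(T)L^2\subset\mathcal Y_{\mathcal U}$ for one fixed $\mathcal U$.

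*Removing zeros on the circle.* Suppose $q(z)=(z-\lambda)\tilde q(z)$ with $|\lambda|=1$. Then $q$ divides $\tilde q(z)(1-\bar\lambda^nz^n)$. So for each $f$, the vectors
$$
A\tilde q(T)(I-\bar\lambda^nT^n)f,\qquad n\ge1,
$$
lie in $\mathcal Y_{\mathcal U}$. By $(*)$ they are bounded in some $\mathcal Y_{\mathcal U'}$ with $\mathcal U'\supset\mathcal U$, hence in $\mathcal Y_{\mathcal U}$. By the mean ergodic theorem, their Cesàro means converge in $L^2$ to $A(I-P_\lambda)\tilde q(T)f$. This vector therefore lies in $\mathcal Y_{\mathcal U}$.

Replace $(A,q)$ by $(A(I-P_\lambda),\tilde q)$ and repeat. We end with an operator $K_0$ of the stated form that maps $L^2$ into $\mathcal Y_{\mathcal U}$. By the closed graph theorem, there is $h\in L^2$ with $|K_0f|\le h\|f\|_2$ for all $f$. For an orthonormal basis $(e_i)$, testing on a countable dense set of finite linear combinations gives $\sum_i|K_0e_i|^2\le h^2$ a.e. Thus $K_0$ is Hilbert–Schmidt.

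*Proof of (13).* On the circle, $1/q=\sum_{i\in\mathbb Z}c_iz^i$ with $c_i=O(\varrho^{|i|})$ for some $\varrho<1$. The absolutely convergent power series $g_n(z)=\sum_{i\ge-n}c_iz^{n+i}$ differs from $z^n/q(z)$ by $O(\varrho^n)$ there. Hence
$$
g_n(T)=V^*q(U)^{-1}U^nV+O(\varrho^n),\qquad
q(T)g_n(T)=V^*(qg_n)(U)V=T^n+O(\varrho^n).
$$
So $T^n=q(T)V^*q(U)^{-1}U^nV+O(\varrho^n)$. Multiplying on the left by $A(I-\sum_{\lambda\in\Sigma}P_\lambda)$ gives (13) with $K=K_0V^*q(U)^{-1}$. ∎

**Proof of Theorem A.** For each $j$ with $A_j\notin\mathfrak L_\kappa$, substitute (13) for $A_jT_j^n$, and expand $u_{\mathbf n}$ into finitely many terms.

A term $v_{\mathbf n}$ containing a remainder satisfies $\|v_{\mathbf n}\|_2=O(\varrho^{n_i})$ for some $i$ and some $\varrho<1$. So $\|\operatorname{Av}_N|v|\|_2=O(1/N)$, and $\operatorname{Av}_{2^s}|v|\to0$ a.e. Since $\operatorname{Av}_N|v|\le2^k\operatorname{Av}_{2^s}|v|$ for $2^{s-1}<N\le2^s$, we get $\operatorname{Av}_N|v|\to0$ a.e.

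Every other term has the form
$$
\theta(\mathbf n)\,T_a^{\mathbf n}(B_bK_b)S_b^{\mathbf n}\cdots(B_1K_1)S_1^{\mathbf n}B_0f,\qquad 0\le b\le a.
$$
Here $\theta$ is a character, the $B_i$ are bounded, the $K_i$ belong to $\mathfrak L_\kappa$, and each $S_i^{\mathbf n}$ is a Hilbert space contraction raised to one coordinate of $\mathbf n$. If $b\ge1$, then $B_iK_i\in\mathfrak L_\kappa\subset\mathfrak L_{3(b+1)/2}$, and the averages converge a.e. by Proposition 5. If $b=0$, they converge by the Dunford–Schwartz theorem, as at the end of that proof. This proves (C1).

Now let $f$ be stable for $T_0$. If no substitution was made at $j=0$, every term without a remainder ends in $T_0^{\mathbf n}f$.

If a substitution was made at $j=0$, then $P_\lambda f=0$ for all $\lambda$, so every nonzero term without a remainder ends in $U^{\mathbf n}Vf$. Since $\langle U^nVf,Vf\rangle=\langle T_0^nf,f\rangle$ for $n\ge0$, Wiener's lemma shows that the spectral measure of $Vf$ is continuous. So $Vf$ is stable for $U$.

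In both cases (C2) follows from Proposition 5. ∎

## 7. Proof of Theorem C

We adapt the classical Hilbert matrix construction behind Menshov's divergent orthogonal series. Write $Tg(x)=g(x+\beta)$ on $\mathbb R/\mathbb Z$, with $\beta$ irrational.

**One block.** Fix $D\ge2$. For $1\le i\le D$ define
$$
\varphi_i(x)=\frac{\sqrt D}{\pi(l-i+\frac12)}\qquad\text{for }x\in\Big[\frac{l-1}D,\frac lD\Big),\quad 1\le l\le D.
$$
The numbers $1/(\pi(m+\frac12))$, $m\in\mathbb Z$, are the Fourier coefficients of the unimodular function $\sqrt{-1}\,e^{-\pi\sqrt{-1}\,t}$ on $[0,1)$. Hence $\|\sum_ic_i\varphi_i\|_2^2\le\sum_i|c_i|^2$.

On the $l$-th interval, $D^{-1/2}\sum_{i\le l}\varphi_i\ge\pi^{-1}\log l$. Therefore
$$
\max_lD^{-1/2}\sum_{i\le l}\varphi_i\ge\frac{\log D}{2\pi}\qquad\text{on }[D^{-1/2},1). \tag{14}
$$

Put $\eta=D^{-2}$. We choose distinct nonconstant exponentials $e_1,\dots,e_D$, with $Te_i=\lambda_ie_i$, and integers $1=N_D<\dots<N_1$, such that
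$$
\Big|\frac1{N_l}\sum_{n=1}^{N_l}\lambda_i^n-\mathbf 1_{\{i\le l\}}\Big|\le\eta\qquad(1\le i,l\le D).
$$
This is done by downward induction. Given $N_i$, take $\lambda_i\ne1$ so close to $1$ that its averages of length at most $N_i$ are within $\eta$ of $1$. Then take $N_{i-1}$ so large that its averages of length at least $N_{i-1}$ have modulus at most $\eta$. The eigenvalues of $T$ are dense in the circle, so the $e_i$ can also avoid any prescribed finite set of exponentials.

Next choose an integer $q\ge1$ with $q\beta$ so close to an integer that $\widetilde\varphi_i(x)=\varphi_i(qx)$ satisfies $\|T^n\widetilde\varphi_i-\widetilde\varphi_i\|_2\le\eta$ for all $i$ and all $n\le N_1$. Define $Be_i=\widetilde\varphi_i$, and let $B$ vanish on all other exponentials. Then $B$ is a contraction of rank at most $D$.

For the unit vector $f=D^{-1/2}\sum_ie_i$ and each $l$,
$$
\Big\|\frac1{N_l}\sum_{n=1}^{N_l}T^nBT^nf-D^{-1/2}\sum_{i\le l}\widetilde\varphi_i\Big\|_2\le2\eta\sqrt D.
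$$
The pointwise maximum of these $D$ errors has $L^2$ norm at most $2/D$. The map $x\mapsto qx$ preserves measure, so (14) and Chebyshev's inequality give
$$
\sup_N\Big|\frac1N\sum_{n=1}^NT^nBT^nf\Big|\ge\frac{\log D}{10} \tag{15}
$$
outside a set whose measure tends to $0$ as $D\to\infty$. In particular, the factor $(\log D)^\kappa$ in (1) cannot be replaced by $o(\log D)$.

**Assembling the blocks.** For $b\ge1$, choose integers $D_b$ with $D_{b+1}\ge2D_b$ and $\sigma_{2D_b}\log D_b\ge8^b$. Construct $B_b$ and $f_b$ as above with $D=D_b$, using disjoint sets of exponentials. Put
$$
A=\sum_{b\ge1}2^{-b}\sigma_{2D_b}B_b.
$$
This operator is compact. Given $i$, the terms with $2D_b<i$ have total rank less than $i$, and the remaining terms have total norm at most $\sigma_i$. Hence $s_i(A)\le\sigma_i$.

Write $\mathcal Mf=\sup_N|\frac1N\sum_{n\le N}T^nAT^nf|$. Only the $b$-th term of $A$ acts on the orbit of $f_b$. So (15) gives $\mathcal Mf_b\ge4^b/10$ outside a set whose measure tends to $0$.

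If $g$ is a trigonometric polynomial, then $\mathcal Mg<\infty$ a.e. by Birkhoff's theorem. Hence $\mathcal M(g+2^{-b}f_b)\to\infty$ in measure, while $g+2^{-b}f_b\to g$ in $L^2$. For each $L\in\mathbb N$, the open set
$$
\{f\in L^2:\ \mu(\mathcal Mf>L)>1-1/L\}
$$
is therefore dense. The intersection of these sets is residual, and each of its elements satisfies $\mathcal Mf=\infty$ a.e. ∎
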